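\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\allowdisplaybreaks

\title{Lie 3-algebras versus 3-term Lie infinity algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khudaverdyan, Mandal and Poncin showed that Lie 3-algebras correspond bijectively to the 3-term Lie infinity algebras whose binary map is zero in degree $(1,1)$ and whose ternary map is zero in total degree 1. We give a short, self-contained proof. The cancellation of 110 terms on which the original argument rests is replaced by a single identity, which is an instance of the naturality of the Jacobiator. We also show that the coherence law expresses the commutativity of a square of 2-cells.
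\end{abstract}

\section{Introduction}

The Jacobi identity can be weakened in two ways. One may ask that it hold up to a chain homotopy, which leads to Lie infinity algebras \cite{LS93}, or up to a natural isomorphism, which leads to the Lie 2-algebras of Baez and Crans \cite{BC04}. For 2-term complexes the two notions agree \cite{BC04}. Versions with weakened antisymmetry are studied in \cite{Roy07} and, operadically for 3-term complexes, in \cite{Deh17}.\medskip

Khudaverdyan, Mandal and Poncin \cite{KMP11} took the categorical approach one level higher. Their Lie 3-algebras carry a bracket, a Jacobiator and an Identiator, subject to a coherence law $\alpha_1+\alpha_4^{-1}=\alpha_3+\alpha_2^{-1}$ between four explicit 2-cells. Their main theorem, which is also that of \cite[Section 3.4]{Khu13}, identifies these objects with certain 3-term Lie infinity algebras. The difficult point is the degree 1 component of the coherence law. It involves four sums of 29, 29, 25 and 27 terms, whose cancellation is described in \cite{KMP11} by a count of the different kinds of terms and one sample. We know of no other proof.\medskip

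In this paper we prove the same theorem, for the same definition, without expanding these sums. We show that \emph{$\alpha_2$ and $\alpha_4$ have the same source, and $\alpha_1$ and $\alpha_3$ have the same target}. Both facts follow from one identity, Equation (\ref{key}). The two sides of the coherence law then differ by $\kappa-\ell_1\kappa$, where $\kappa$ is the left-hand side of the fifth $L_\infty$-condition. So the degree 1 component needs no separate verification.\medskip

The definitions, the dictionary between the two structures and the division into five lemmas come from \cite{KMP11}, which extends \cite{BC04}. The first four lemmas are streamlined versions of the corresponding ones there. For the bracket we use the kernel criterion familiar from Loday's cat$^1$-groups \cite{Lod82}. Our notation for the last step is suggested by the known fact that the adjoint maps of a Lie 2-algebra are derivations up to homotopy, see e.g. \cite{LL14}. No result of these papers is assumed.\medskip

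Section 2 describes linear 2-categories and Section 3 recalls the two kinds of algebras. The theorem is proved in Section 4. Section 5, which the proof does not use, interprets the coherence law.

\section{Linear 2-categories and their higher cells}

Vector spaces are taken over a field of characteristic zero. A {\bf linear 2-category} $L$ is a strict 2-category whose sets of cells $L_0,L_1,L_2$ are vector spaces and whose structure maps are linear. We identify each cell with its identity, so that $L_0\subset L_1\subset L_2$. For $p=0,1$, the $p$-dimensional source and target $s_p,t_p:L_2\to L_p$ are then projections onto $L_p$, with
\begin{equation}\label{glob}
s_0s_1=s_0t_1=s_0,\qquad t_0s_1=t_0t_1=t_0.
\end{equation}
The composite $\alpha\circ_p\beta$ is defined if $t_p\alpha=s_p\beta$. We put
$$V_0=L_0,\qquad V_1=L_1\cap\ker s_0,\qquad V_2=\ker s_1,$$
so that $L_1=V_0\oplus V_1$ and $L_2=V_0\oplus V_1\oplus V_2$. Throughout, $x,y,z,u,v,w\in V_0$, $f,g\in V_1$ and $a,b\in V_2$.

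\begin{defi}
A {\bf multilinear 2-functor} $F:L^{\times n}\to L$ is a 2-functor that is multilinear on cells. A {\bf multilinear natural 2-transformation} $\theta:F\Rightarrow G$ is a family of 1-cells $\theta_{\bf x}:F({\bf x})\to G({\bf x})$, multilinear in ${\bf x}\in L_0^{\times n}$, such that
\begin{equation}\label{nat}
F(\xi)\circ_0\theta_{t_0\xi}=\theta_{s_0\xi}\circ_0G(\xi)\qquad(\xi\in L_2^{\times n}).
\end{equation}
A {\bf multilinear 2-modification} $\mu$ between two such transformations $\eta,\varepsilon:F\Rightarrow G$ is a multilinear family of 2-cells $\mu_{\bf x}:\eta_{\bf x}\Rightarrow\varepsilon_{\bf x}$ that satisfies (\ref{nat}) in place of $\theta$. We call $\theta$ (resp. $\mu$) {\bf skew-symmetric} if its $V_1$-component (resp. $V_2$-component) is antisymmetric.
\end{defi}

\section{Lie infinity algebras and Lie 3-algebras}

\begin{defi}
A {\bf 3-term Lie infinity algebra} is a graded vector space $V=V_0\oplus V_1\oplus V_2$ with graded antisymmetric $i$-linear maps $\ell_i$ of degree $i-2$ such that, for all $n\ge1$ and all homogeneous $q_1,\dots,q_n$,
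\begin{equation}\tag{$C_n$}
\sum_{i+k=n+1}\ \sum_{\sigma\in\mathrm{Sh}(i,n-i)}\chi(\sigma)(-1)^{i(k-1)}\,\ell_k\big(\ell_i(q_{\sigma_1},\dots,q_{\sigma_i}),q_{\sigma_{i+1}},\dots,q_{\sigma_n}\big)=0.
\end{equation}
Here $\chi(\sigma)$ is the signature times the Koszul sign.
\end{defi}

The left-hand side of $(C_n)$ is graded antisymmetric and has degree $n-3$. Only arguments of total degree between $3-n$ and $5-n$ matter, and their order is irrelevant. In particular, $(C_n)$ is void for $n>5$.\medskip

Given a bracket $[-,-]$ on $L$, we abbreviate the bracket of two objects to $xy$, and we set
$$P(x,y,z)=(xy)z,\qquad Q(x,y,z)=(xz)y+x(yz),\qquad R=Q-P.$$
The same letters denote these bracket polynomials on arbitrary cells. In the next definition $\circ$ stands for $\circ_0$. To each factor after the first, one adds the unique object that makes it composable with the preceding ones.

\begin{defi}[\cite{KMP11}]\label{Lie3}
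A {\bf Lie 3-algebra} is a linear 2-category $L$ with an antisymmetric bilinear 2-functor $[-,-]$ (the {\bf bracket}), a skew-symmetric trilinear natural 2-transformation $J:P\Rightarrow Q$ (the {\bf Jacobiator}), and a skew-symmetric quadrilinear 2-modification $\mu$ (the {\bf Identiator}) from $\eta$ to $\varepsilon$, where
\begin{align*}
\eta_{x,y,z,u}&=[J_{x,y,z},u]\circ(J_{xz,y,u}+J_{x,yz,u})\circ[J_{x,z,u},y]\circ[x,J_{y,z,u}],\\
\varepsilon_{x,y,z,u}&=J_{xy,z,u}\circ[J_{x,y,u},z]\circ(J_{xu,y,z}+J_{x,yu,z}+J_{x,y,zu}).
\end{align*}
These data must satisfy the {\bf coherence law}
\begin{equation}\label{coh}
\alpha_1+\alpha_4^{-1}=\alpha_3+\alpha_2^{-1},
\end{equation}
where the inverses are taken for $\circ_1$ and
\begin{align*}
\alpha_1={}&J_{(xy)z,u,v}\circ\big(\mu_{x,y,z,uv}+[\mu_{x,y,z,v},u]\big)\circ[J_{xv,z,y}+J_{x,z,yv}+J_{x,zv,y},u]\\
&\circ\big(\mu_{xv,y,z,u}+\mu_{x,yv,z,u}+\mu_{x,y,zv,u}\big),\\[1ex]
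\alpha_2={}&[[J_{x,y,z},u],v]\circ\big(\mu_{xz,y,u,v}+\mu_{x,yz,u,v}\big)\circ\big([J_{xz,v,u},y]+[x,J_{yz,v,u}]\big)\\
&\circ\big([\mu_{x,z,u,v},y]+[x,\mu_{y,z,u,v}]\big)\\
&\circ\big([J_{x,z,u},yv]+[J_{x,z,v},yu]+[xv,J_{y,z,u}]+[xu,J_{y,z,v}]\big),\\[1ex]
\alpha_3={}&\mu_{xy,z,u,v}\circ[J_{xy,v,u},z]\circ[\mu_{x,y,u,v},z]\\
&\circ\big([J_{x,y,u},zv]+[J_{x,y,v},zu]+J_{x(uv),y,z}+J_{x,y(uv),z}+J_{x,y,z(uv)}\\
&\qquad+J_{(xv)u,y,z}+J_{x,(yv)u,z}+J_{x,y,(zv)u}+J_{xv,yu,z}+J_{xu,yv,z}\big)\\
&\circ\big(J_{xv,y,zu}+J_{xu,y,zv}+J_{x,yv,zu}+J_{x,yu,zv}\big),\\[1ex]
\alpha_4={}&[\mu_{x,y,z,u},v]\circ[J_{xu,z,y}+J_{x,z,yu}+J_{x,zu,y},v]\circ\big(\mu_{xu,y,z,v}+\mu_{x,yu,z,v}+\mu_{x,y,zu,v}\big)\\
&\circ\big([[J_{x,u,v},z],y]+[J_{x,u,v},yz]+[xz,J_{y,u,v}]+[x,[J_{y,u,v},z]]\\
&\qquad+[[x,J_{z,u,v}],y]+[x,[y,J_{z,u,v}]]\big).
\end{align*}
\end{defi}

Both $\eta$ and $\varepsilon$ lead from $F=((xy)z)u$ to $G=Q(xu,y,z)+Q(x,yu,z)+Q(x,y,zu)$. They are natural 2-transformations, because they are obtained from $J$ and identity transformations by whiskering, addition and composition.

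\begin{rem}
In \cite{KMP11} the added objects are written $1$ or $1^2$, and six factors are printed without one. There the added object is zero, so the two conventions agree. Indeed, put $P'=P(xu,y,z)+P(x,yu,z)+P(x,y,zu)$. The second factors of $\eta,\alpha_1,\alpha_2$ start at $Qu$, $(Pv)u+P(uv)$, $(Qu)v$, and the third factors of $\varepsilon,\alpha_4$ start at $P'$, $P'v$. In each case this is where the preceding factor ends. Finally, the first factor of $\alpha_3$ ends at
$$\big(((xy)v)u+(xy)(uv)\big)z+((xy)u)(zv)+((xy)v)(zu)+(xy)\big((zv)u+z(uv)\big).$$
The next two factors turn the first summand into $G(x,y,u,v)z$, and the result is the source of the fourth factor.
\end{rem}

\section{Comparison of the two structures}

As in \cite{KMP11}, a linear 2-category is always identified with its decomposition $V_0\oplus V_1\oplus V_2$.

\begin{thm}\label{main}
Lie 3-algebras are in 1-to-1 correspondence with the 3-term Lie infinity algebras $(V,\ell_i)$ in which $\ell_2$ vanishes on $V_1\times V_1$ and $\ell_3$ vanishes on triples of total degree 1.
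\end{thm}

Under these vanishing conditions, $\ell_2$ is determined by its restriction to $V_0\times V$, and $\ell_3,\ell_4$ amount to antisymmetric maps $V_0^{\times3}\to V_1$ and $V_0^{\times4}\to V_2$. We treat $(C_1),\dots,(C_5)$ in turn. Each lemma assumes that the data of the preceding ones have been matched.

\subsection{Cells -- differential}

\begin{lem}\label{L1}
Linear 2-categories correspond bijectively to 3-term chain complexes $(V,d=\ell_1)$. For $\alpha=x+f+a$ one has
\begin{equation}\label{cat}
s_0\alpha=x,\quad t_0\alpha=x+df,\quad s_1\alpha=x+f,\quad t_1\alpha=x+f+da,\quad \alpha\circ_p\beta=\alpha+\beta-t_p\alpha.
\end{equation}
\end{lem}

\begin{proof}
Given $L$, set $df=t_0f$ and $da=t_1a$. By (\ref{glob}), $da\in V_1$ and $d^2a=t_0a=0$. This gives the first four formulas. If $c=t_p\alpha=s_p\beta$, then $(\alpha,\beta)=(\alpha,c)+(c,\beta)-(c,c)$, so linearity and the unit laws give the fifth.

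Conversely, for any complex, (\ref{cat}) defines projections that satisfy (\ref{glob}), and the source, target and unit axioms follow by substitution. Both bracketings of $\alpha\circ_p\beta\circ_p\gamma$ equal $\alpha+\beta+\gamma-t_p\alpha-t_p\beta$. Both $(\alpha\circ_1\beta)\circ_0(\gamma\circ_1\delta)$ and $(\alpha\circ_0\gamma)\circ_1(\beta\circ_0\delta)$ equal $\alpha+\beta+\gamma+\delta-t_1\alpha-t_1\gamma-t_0\alpha$.
\end{proof}

Thus \emph{a $\circ_0$-composite has the $V_0$-component of its first factor, while the $V_1$- and $V_2$-components of the factors add up}. Moreover, for $\alpha=x+f+a$,
\begin{equation}\label{inv}
\alpha=t_1\alpha+(a-da),\qquad \alpha^{-1}=s_1\alpha-(a-da).
\end{equation}

\subsection{Bracket -- binary map}

\begin{lem}\label{L2}
Brackets on $L$ correspond bijectively to the maps $\ell_2$ that vanish on $V_1\times V_1$ and satisfy $(C_2)$. The two agree on every $V_i\times V_k$ except $V_1\times V_1$, where $[f,g]=\ell_2(df,g)$.
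\end{lem}

\begin{proof}
For such an $\ell_2$, Condition $(C_2)$ reads
\begin{equation}\label{C2}
d\ell_2(x,q)=\ell_2(x,dq)\ \ (q\in V_1\oplus V_2),\qquad \ell_2(df,g)=\ell_2(f,dg),\qquad \ell_2(df,b)=0.
\end{equation}

An antisymmetric bilinear map on $L_2$ is a bracket if and only if it commutes with the $s_p,t_p$ and preserves compositions. Assume the first property. A $\circ_p$-composable pair has the form $(c+k,c+l)$, with $c\in L_p$, $k\in\ker t_p$, $l\in\ker s_p$, and its composite is $c+k+l$. For two such pairs,
$$[c+k+l,c'+k'+l']-[c+k,c'+k']\circ_p[c+l,c'+l']=[k,l']+[l,k'].$$
So $\circ_p$ is preserved exactly when $[\ker t_p,\ker s_p]=0$. The kernels for $p=1$ lie in those for $p=0$, which are $\{f-df+a\}$ and $V_1\oplus V_2$. Hence compositions are preserved if and only if
\begin{equation}\label{ker}
[f,g]=[df,g],\qquad [V_2,V_1\oplus V_2]=0,\qquad [df,b]=0.
\end{equation}

Given a bracket, compatibility with sources yields $[V_0,V_i]\subset V_i$. So the rule in the statement defines $\ell_2$, and by (\ref{ker}) it recovers the bracket from $\ell_2$. The three equations (\ref{C2}) follow from compatibility with targets, from the antisymmetry of $[f,g]$, and from (\ref{ker}), respectively.

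Conversely, let $\ell_2$ satisfy (\ref{C2}). The rule defines an antisymmetric map that satisfies (\ref{ker}) and commutes with $s_0,s_1$. It commutes with $t_1$, by the first equation (\ref{C2}) and because $[g,db]=\ell_2(g,d^2b)=0$. It commutes with $t_0$ on $L_1$, since $d[x,g]=[x,dg]$ and $d[f,g]=[df,dg]$. Hence it commutes with $t_0=t_0t_1$ on $L_2$.
\end{proof}

From now on we write $[-,-]$ for $\ell_2$ whenever one argument is an object.

\subsection{Jacobiator -- ternary map}

\begin{lem}\label{L3}
The formulas $J=P+j$ and $\ell_3|_{V_0^{\times3}}=j$ define a bijection between Jacobiators and the maps $\ell_3$ that vanish in total degree 1 and satisfy $(C_3)$.
\end{lem}

\begin{proof}
In degree $(1,1,0)$ every term of $(C_3)$ is zero. In the remaining degrees it reads
\begin{equation}\label{C3}
dj(x,y,z)=R(x,y,z),\qquad j(df,y,z)=R(f,y,z),\qquad R(a,y,z)=0.
\end{equation}
The first equation says that $J$ has target $Q$. By (\ref{cat}), naturality then means
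$$j(t_0\xi)-j(s_0\xi)=R(\xi)-R(s_0\xi).$$
Both sides are additive under $\circ_0$, and
$$\xi=(\xi_1,s_0\xi_2,s_0\xi_3)\circ_0(t_0\xi_1,\xi_2,s_0\xi_3)\circ_0(t_0\xi_1,t_0\xi_2,\xi_3).$$
As $j$ and $R$ are antisymmetric, it suffices to take $\xi=(x+f+a,y,z)$. This gives the other two equations (\ref{C3}).
\end{proof}

\subsection{Identiator -- quaternary map}

Adding components, we get $\eta=F+h$ and $\varepsilon=F+e$, with
\begin{align*}
h(x,y,z,u)&=[j(x,y,z),u]+j(xz,y,u)+j(x,yz,u)+[j(x,z,u),y]+[x,j(y,z,u)],\\
e(x,y,z,u)&=j(xy,z,u)+[j(x,y,u),z]+j(xu,y,z)+j(x,yu,z)+j(x,y,zu).
\end{align*}
Both maps are antisymmetric in $x,y$.

\begin{lem}\label{L4}
The formulas $\mu=\eta+m$ and $\ell_4=-m$ define a bijection between Identiators and the maps $\ell_4$ that satisfy $(C_4)$.
\end{lem}

\begin{proof}
On objects, the ten terms of $(C_4)$ that contain $\ell_3$ are those of $e-h$. In total degree 1, all terms that contain $\ell_3$ vanish. So $(C_4)$ reads
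$$dm=e-h,\qquad m(df,y,z,u)=0.$$
The first equation says that $\mu$ has target $\varepsilon$. Subtracting (\ref{nat}) for $\eta$ from (\ref{nat}) for $\mu$ leaves $m(t_0\xi)=m(s_0\xi)$. Since $m$ is multilinear and antisymmetric, this is equivalent to the second equation.
\end{proof}

\subsection{Coherence law -- fifth condition}

\begin{lem}\label{L5}
One has $s_1\alpha_2=s_1\alpha_4$ and $t_1\alpha_1=t_1\alpha_3$. The coherence law is equivalent to $(C_5)$.
\end{lem}

\begin{proof}
{\it Notation.} We fix $u,v$ and regard everything as a trilinear function of $x,y,z$. Let $D_w=[-,w]$ and $T=j(-,u,v)$. For a trilinear map $\phi$, a bilinear map $\psi$ and a linear map $A$, put $A\phi=A\circ\phi$ and
\begin{align*}
(\phi A)(x,y,z)&=\phi(Ax,y,z)+\phi(x,Ay,z)+\phi(x,y,Az),\\
\widetilde\phi(x,y,z)&=\phi(x,z,y)-\phi(y,z,x),\\
\psi^\sharp(x,y,z)&=\psi(xy,z)+[\psi(x,y),z].
\end{align*}
We read $\phi AB$ as $(\phi A)B$. The tilde commutes with $\phi\mapsto A\phi$ and $\phi\mapsto\phi A$, and $\widetilde P=Q$. Subscripts freeze the last arguments: for instance $j_w=j(-,-,w)$, $h_w=h(-,-,-,w)$ and $h_{u,v}=h(-,-,u,v)$. With $K_w=j_w^\sharp$, the definitions of $h$ and $e$ become
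\begin{equation}\label{he}
h_w=D_wj+\widetilde K_w,\qquad e_w=K_w+jD_w.
\end{equation}
Finally, set
$$r=[j(x,y,u),zv]+[j(x,y,v),zu],\qquad\omega=[T(xy),z],\qquad\rho=r-\omega.$$

{\it The four cells.} Each $\alpha_i$ has $V_0$-component $X=(((xy)z)u)v$. In Definition \ref{Lie3}, let $c_i$ be the sum of the $V_1$-components of the $J$-factors of $\alpha_i$, and let $\Phi_i(\mu)$ be the sum of its $\mu$-factors. Using only antisymmetry, we read off, for $\phi=h,e,m$,
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
i&c_i&\Phi_i(\phi)\\\hline
1&TP-D_ujD_v&\phi_{[u,v]}+D_u\phi_v+\phi_uD_v\\
2&D_vD_uj+\widetilde\rho&(\phi_{u,v}^\sharp)^{\sim}\\
3&\rho+jD_{[u,v]}+jD_uD_v&\phi_{u,v}^\sharp\\
4&QT-D_vjD_u&D_v\phi_u+\phi_vD_u
\end{array}
$$
(the nine terms of $jD_uD_v$ are the last nine terms of $\alpha_3$). Since $\mu=F+h+m$ and $h+dm=e$, the cell $\alpha_i$ has $V_2$-component $a_i=\Phi_i(m)$, and
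$$s_1\alpha_i=X+c_i+\Phi_i(h),\qquad t_1\alpha_i=X+c_i+\Phi_i(e).$$

{\it The key identity.} Let $N_{u,v}(x,y)=[j(x,y,u),v]+j(xu,y,v)+j(x,yu,v)$. We claim that
\begin{equation}\label{key}
D_vK_u+K_vD_u=N_{u,v}^\sharp+r.
\end{equation}
Put $f=j(x,y,u)$, so that $(xu)y+x(yu)=(xy)u+df$. Then
\begin{align*}
D_vK_u&=[j(xy,z,u),v]+[[f,z],v],\\
K_vD_u&=j((xy)u+df,z,v)+j(xy,zu,v)+[j(xu,y,v)+j(x,yu,v),z]+[j(x,y,v),zu],\\
N_{u,v}^\sharp&=[j(xy,z,u),v]+j((xy)u,z,v)+j(xy,zu,v)+[[f,v]+j(xu,y,v)+j(x,yu,v),z].
\end{align*}
The two sides of (\ref{key}) therefore differ by
$$j(df,z,v)+[[f,z],v]-[[f,v],z]-[f,zv]=j(df,z,v)-R(f,z,v),$$
which is zero by (\ref{C3}).\medskip

{\it Sources and targets.} By the definitions of $h$ and $e$,
$$h_{u,v}(x,y)=N_{u,v}(x,y)+[Tx,y]+[x,Ty],\qquad e_{u,v}(x,y)=N_{v,u}(x,y)+T(xy)+j_{[u,v]}(x,y).$$
Applying $\sharp$ gives $h_{u,v}^\sharp=N_{u,v}^\sharp+\omega+PT$ and $e_{u,v}^\sharp=N_{v,u}^\sharp+\omega+TP+K_{[u,v]}$. As $r$ is symmetric in $u,v$, Equation (\ref{key}) yields
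\begin{equation}\label{sharp}
h_{u,v}^\sharp+\rho=D_vK_u+K_vD_u+PT,\qquad e_{u,v}^\sharp+\rho=D_uK_v+K_uD_v+TP+K_{[u,v]}.
\end{equation}
Now substitute (\ref{he}) in rows 4 and 1 of the table. The terms $D_vjD_u$ and $D_ujD_v$ cancel, and (\ref{sharp}) gives
\begin{align*}
c_4+\Phi_4(h)&=D_vD_uj+(D_vK_u+K_vD_u+PT)^\sim=c_2+\Phi_2(h),\\
c_1+\Phi_1(e)&=(D_uK_v+K_uD_v+TP+K_{[u,v]})+jD_{[u,v]}+jD_uD_v=c_3+\Phi_3(e).
\end{align*}
This proves that $s_1\alpha_4=s_1\alpha_2$ and $t_1\alpha_1=t_1\alpha_3$.\medskip

{\it Conclusion.} By (\ref{inv}), it follows that
$$(\alpha_1-\alpha_3)+(\alpha_4^{-1}-\alpha_2^{-1})=\kappa-d\kappa,\qquad\text{where }\ \kappa=a_1+a_2-a_3-a_4\in V_2.$$
Since $d\kappa\in V_1$, the coherence law holds if and only if $\kappa=0$. Write $(x_1,\dots,x_5)=(x,y,z,u,v)$. With $m=-\ell_4$, the fifteen terms of $\kappa$ given by the table are
$$\kappa=\sum_i(-1)^{i+1}[\ell_4(\dots\widehat{x_i}\dots),x_i]+\sum_{i<k}(-1)^{i+k+1}\ell_4(x_ix_k,\dots\widehat{x_i}\dots\widehat{x_k}\dots).$$
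This is the left-hand side of $(C_5)$, whose terms $\ell_3(\ell_3(-,-,-),-,-)$ vanish by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{L1}--\ref{L4} match the data $(L,[-,-],J,\mu)$ bijectively with the families $(\ell_1,\dots,\ell_4)$ that satisfy the two vanishing conditions and $(C_1)$--$(C_4)$. By Lemma \ref{L5}, the coherence law corresponds to the only remaining condition, $(C_5)$.
\end{proof}

\section{Discussion}

The coherence law (\ref{coh}) is written with the addition of $L_2$. The formulas above show that it can be expressed by composition instead.

\begin{prop}
For any bracket, Jacobiator and Identiator, the composites $\alpha_2\circ_1\alpha_1$ and $\alpha_4\circ_1\alpha_3$ are defined and parallel. The coherence law holds if and only if they are equal.
\end{prop}

\begin{proof}
Let $E=D_{[u,v]}+D_u\circ D_v-D_v\circ D_u=R(-,u,v)$. By (\ref{C3}), $E=d\circ T$ on $V_0$ and $E=T\circ d$ on $V_1$. The table, (\ref{he}) and (\ref{sharp}) give
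$$s_1\alpha_1-t_1\alpha_2=Ej-TR,\qquad s_1\alpha_3-t_1\alpha_4=jE-RT.$$
The first difference vanishes because $R=dj$. The second vanishes by the middle equation (\ref{C3}), applied in each argument. So both composites exist, and they are parallel by Lemma \ref{L5}. Their $V_2$-components are $a_2+a_1$ and $a_4+a_3$, hence they coincide exactly when $\kappa=0$.
\end{proof}

\end{document}
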